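# A short proof of the matrix Paley–Wiener theorem for a reductive $p$-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the matrix Paley–Wiener theorem of Bernstein and Heiermann. The Jacobson density theorem and the geometric lemma show that no Jacquet module of the cokernel of the Fourier transform has an irreducible cuspidal subquotient, so this cokernel is zero.

&nbsp;

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$ of any characteristic. Choose a maximal split torus $A_0$, a special maximal compact subgroup $K$ in good position with respect to $A_0$, and a Haar measure on $G$. Elements of the Weyl group $W^G$ of $A_0$ are identified with fixed representatives in $G$. Representations are smooth and complex. All parabolic subgroups $P=MU$ are semi-standard, with $M$ the Levi factor containing $A_0$ and $U$ the unipotent radical.

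Let $M^1$ be the common kernel of the characters $|\alpha|_F$, for $\alpha$ a rational character of $M$. It contains every compact subgroup of $M$. The quotient $M/M^1$ is a lattice, in which the image of the centre $Z_M$ has finite index. The unramified characters form the complex torus $X(M)=\mathrm{Hom}(M/M^1,\mathbb C^\times)$, and the twists of an irreducible representation by $X(M)$ form its *inertial orbit*. A map from $X(M)$ to a vector space is *polynomial* if it is a finite sum $\chi\mapsto\sum_i\chi(m_i)x_i$ with $m_i\in M$.

For a representation $(\sigma,E)$ of $M$, the representation $i_P^G\sigma$ acts by right translation on the space $i_P^GE$ of smooth functions $v:G\to E$ such that $v(mug)=\delta_P(m)^{1/2}\sigma(m)v(g)$. Restriction to $K$ realizes all the $i_P^G(\sigma\otimes\chi)$, $\chi\in X(M)$, on one space $i_{P\cap K}^KE$.

Let $\sigma$ be irreducible and cuspidal. For $w\in W^G$, the formula $(\lambda(w)v)(g)=v(w^{-1}g)$ defines an isomorphism from $i_P^G\sigma$ to $i_{wPw^{-1}}^G(w\sigma)$. For $P'=MU'$, the intertwining operator $J_{P'|P}(\sigma):i_P^G\sigma\to i_{P'}^G\sigma$ is the rational continuation, along the inertial orbit, of

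$$(J_{P'|P}(\sigma)v)(g)=\int_{(U\cap U')\backslash U'}v(u'g)\,du'. \tag{$*$}$$

A *family* $\varphi$ assigns a linear endomorphism $\varphi_{P,\sigma}$ of $i_P^GE$ to each $P=MU$ and each equivalence class of irreducible cuspidal representations $(\sigma,E)$ of $M$. In other words, $\varphi_{P,\sigma}$ is given for every such $\sigma$, and $i_P^G(A)\,\varphi_{P,\sigma}=\varphi_{P,\sigma'}\,i_P^G(A)$ for every isomorphism $A:\sigma\to\sigma'$. An example is the Fourier transform $\widehat f_{P,\sigma}=(i_P^G\sigma)(f)$ of a function $f\in C_c^\infty(G)$. We prove Theorem 0.1 of [He]:

**(0.1) Theorem:** *Let $\varphi$ be a family with the following properties.*

*1) For all $(P,\sigma)$ and all $v\in i_{P\cap K}^KE$, the map $\chi\mapsto\varphi_{P,\sigma\otimes\chi}\,v$ is polynomial.*

*2) Some compact open subgroup of $G$ leaves all the $\varphi_{P,\sigma}$ invariant on both sides.*

*3) $\lambda(w)\,\varphi_{P,\sigma}=\varphi_{wPw^{-1},w\sigma}\,\lambda(w)$ for all $(P,\sigma)$ and all $w\in W^G$.*

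*4) $J_{P'|P}(\sigma)\,\varphi_{P,\sigma}=\varphi_{P',\sigma}\,J_{P'|P}(\sigma)$, as rational functions of $\sigma$, whenever $P$ and $P'$ have the same Levi factor.*

*Then $\varphi=\widehat f$ for some $f\in C_c^\infty(G)$.*

The converse is standard, as is the uniqueness of $f$ (cf. [BZ1], 2.12).

Fix an open normal subgroup $H$ of $K$. Let $\mathrm{PW}_H$ be the space of families that satisfy 1), 3) and 4) and are right $H$-invariant, meaning that $\varphi_{P,\sigma}\circ(i_P^G\sigma)(h)=\varphi_{P,\sigma}$ for $h\in H$. Any family as in the theorem lies in $\mathrm{PW}_H$ for $H$ small enough. We shall see that

$$(g\varphi)_{P,\sigma}=(i_P^G\sigma)(g)\circ\varphi_{P,\sigma}$$

defines a smooth representation of $G$ on $\mathrm{PW}_H$. The Fourier transforms of the right $H$-invariant functions form a subrepresentation $\mathcal F_H$, and we have to show that $\mathcal F_H=\mathrm{PW}_H$.

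For a parabolic subgroup $P=MU$, possibly equal to $G$, put

$$\mathcal N_P=\{\varphi\in\mathrm{PW}_H\ :\ (\varphi_{P,\sigma}v)(1)=0\ \text{ for all }\sigma\text{ and all }v\}.$$

This subspace is stable under $P$, because an element of $i_P^GE$ that vanishes at $1$ vanishes on $P$. So it has a Jacquet module $r_P\mathcal N_P$.

**(0.2) Proposition:** *The representation $r_P\mathcal N_P$ of $M$ has no irreducible cuspidal subquotient.*

There are two parts. Part A proves that $\mathrm{PW}_H=\mathcal F_H+\mathcal N_P$ for every $P$, and deduces the theorem from this and (0.2). Part B proves (0.2), using only sections A.1 and A.2.

Two proofs of the theorem were known. Bernstein's ([Be], Theorem 25) belongs to his structure theory of the category of smooth representations, in which second adjointness provides the projective generators. Heiermann's [He] constructs $f$ as a sum of wave packets, by means of Casselman's asymptotic formula, shifts of contour, and a polynomial relation obtained from canonical lifts of Jacquet modules in families. It also gives an explicit inversion formula, which goes beyond (0.1) and is not reproved here. Among later works, [D] follows Heiermann's method, [DHS] uses his polynomial relation to recover the group case, [Co] reduces non-connected groups to (0.1), and [Y] relies on Bernstein's structure theory.

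The present proof uses only the classical facts listed in A.1 and the density theorem. It needs no second adjointness, no Bernstein centre, no generic irreducibility, no asymptotics of matrix coefficients, and no information on the poles or inverses of the operators $J_{P'|P}$.

Several ideas are borrowed. Comparing two modules of polynomial families through their Jacquet modules is done in [He], B.3.4 and B.4.3, on the basis of [BD]. The link between intertwining integrals and the Bruhat filtration is classical ([Ca], §6; [W], IV.1; see also [He], B.1.3 and B.5.2.1). Lemma A.3.1 is a form of the known cuspidal case (cf. [Be], II.3), and its Clifford-theoretic step has a counterpart in [Co], §2. What appears to be new is to apply the Jacquet functor, on one side only, to the cokernel of the Fourier transform. One then has only to match values at the identity, for one parabolic subgroup at a time.

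## A. Interpolation at the identity

**1.** We recall the results that will be used. They hold for the Levi subgroups of $G$ as well as for $G$.

**1.1** For a representation $V$ of $P=MU$, let $r_PV$ be the space of $U$-coinvariants, with the action of $M$ twisted by $\delta_P^{-1/2}$. This functor is exact. On representations of $G$ it is transitive and left adjoint to $i_P^G$ ([BZ2], 1.9 and 2.3). A representation of $M$, irreducible or not, is called *cuspidal* if its Jacquet modules for all proper parabolic subgroups of $M$ vanish.

**1.2** An irreducible cuspidal representation of $M$ is admissible and has a central character. Given a compact open subgroup of $M$, only finitely many inertial orbits of such representations have a nonzero vector fixed by it ([R], VI.2 and VI.3; [W], VIII.1.2).

**1.3** Say that a representation of $M$ *has no cuspidal part* if it has no irreducible cuspidal subquotient. This property passes to subrepresentations, quotients and extensions. Every representation is the direct sum of a cuspidal one and one with no cuspidal part ([BZ2], 2.4; [R], VI.3.4–VI.3.6).

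It follows that a representation induced from a proper parabolic subgroup of $M$ has no cuspidal part. Indeed, the inclusion of its cuspidal summand is zero by adjunction.

**1.4** The geometric lemma ([BZ2], 2.12 and §5; [W], I.3) reads as follows. Let $P$ and $Q$ have Levi factors $M$ and $L$, and let $\rho$ be any representation of $L$. There are $w_1,\dots,w_s\in W^G$ such that $G$ is the disjoint union of the sets $Qw_k^{-1}P$ and each $G_k=\bigcup_{j\le k}Qw_j^{-1}P$ is open. Let $I_k$ be the $P$-submodule of $i_Q^G\rho$ consisting of the functions that vanish outside $G_k$, and let $I_0=0$. Then, with $w=w_k$,

$$r_P(I_k/I_{k-1})\ \simeq\ i_{M\cap wQw^{-1}}^{M}\big(w\,(r_{L\cap w^{-1}Pw}\,\rho)\big).$$

Here $L\cap w^{-1}Pw$ is a parabolic subgroup of $L$ with Levi factor $L\cap w^{-1}Mw$, and $M\cap wQw^{-1}$ is a parabolic subgroup of $M$ with Levi factor $M\cap wLw^{-1}$.

**1.5** Given $P$, $P'$ and $\sigma$, there is a nonempty subset of $X(M)$, open in the usual topology, on which $J_{P'|P}(\sigma\otimes\chi)$ is regular and given by $(*)$. The integral converges absolutely there, after pairing with any vector of the contragredient of $\sigma$ ([W], IV.1.1).

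&nbsp;

**2.** We now describe $\mathrm{PW}_H$ as a representation of $G$.

**2.1** For $P=MU$, let $H_M$ be the image of $H\cap P$ in $M$. It is a compact open subgroup. Choose representatives $k_1,\dots,k_n\in K$ of $P\backslash G/H$. Since $K$ normalizes $H$, the map

$$(i_P^GE)^H\longrightarrow (E^{H_M})^n,\qquad v\longmapsto (v(k_1),\dots,v(k_n))$$

is bijective. On $i_{P\cap K}^KE$ it does not change when $\sigma$ is twisted by $X(M)$.

By 1.2, the spaces $(i_P^GE)^H$ with $\sigma$ irreducible cuspidal are therefore finite-dimensional, and they vanish outside finitely many inertial orbits. A right $H$-invariant operator factors through averaging over $H$, so it is determined by its restriction to $(i_P^GE)^H$.

**2.2** Let $Q$ have Levi factor $L$, and let $(\tau,E)$ be an irreducible cuspidal representation of $L$. On the space $E_X$ of polynomial maps $e:X(L)\to E$, define a smooth representation $\tau_X$ of $L$ by

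$$(\tau_X(l)e)(\chi)=\chi(l)\,\tau(l)\,e(\chi).$$

Its restriction to $L^1$ is a direct sum of copies of $\tau|_{L^1}$. Unipotent radicals of parabolic subgroups of $L$ lie in $L^1$, so $\tau_X$ is cuspidal.

For $v\in i_Q^GE_X$ put $v_\chi(g)=v(g)(\chi)$. Then $v\mapsto v_\chi$ is a $G$-map to $i_Q^G(\tau\otimes\chi)$. Sending $v$ to $\chi\mapsto v_\chi|_K$ identifies $i_Q^GE_X$ with the space of polynomial maps $X(L)\to i_{Q\cap K}^KE$.

Thus, by 1), each $x\in i_{Q\cap K}^KE$ defines a linear map

$$\theta_{Q,\tau,x}:\mathrm{PW}_H\to i_Q^GE_X,\qquad \theta_{Q,\tau,x}(\varphi)_\chi=\varphi_{Q,\tau\otimes\chi}\,x .$$

**Lemma:** *The space $\mathrm{PW}_H$ is stable under $G$, the maps $\theta_{Q,\tau,x}$ are $G$-equivariant, and the direct sum of finitely many of them is injective. In particular $\mathrm{PW}_H$ is smooth. It contains $\mathcal F_H$ as a subrepresentation.*

*Proof:* We have $(g\varphi)_{Q,\tau\otimes\chi}\,x=(g\,\theta_{Q,\tau,x}(\varphi))_\chi$. This gives property 1) for $g\varphi$, and also the equivariance. Right $H$-invariance is clearly preserved. So are 3) and 4), because $\lambda(w)$ and $J_{P'|P}(\sigma)$ are $G$-maps.

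Let $Q$ run through the parabolic subgroups, $\tau$ through representatives of the inertial orbits, and $x$ through a basis of $(i_{Q\cap K}^KE)^H$. By 2.1 this gives finitely many triples, and the corresponding maps together determine $\varphi$.

Finally, $\widehat{1_H}$ belongs to $\mathrm{PW}_H$, since it commutes with all $G$-maps and does not depend on $\chi$ as an operator on $i_{Q\cap K}^KE$. Its translates $g\,\widehat{1_H}=\widehat{1_{gH}}$ span $\mathcal F_H$. $\square$

&nbsp;

**3.** Fix $P=MU$. We write $\mathbb C[M]$ for the algebra of finite linear combinations of elements of $M$.

We shall use the Jacobson density theorem ([L], XVII.3.2): if $V$ is a semisimple module over a ring $R$, and $T$ is an endomorphism of $V$ commuting with $\mathrm{End}_R(V)$, then on any finite subset of $V$ the map $T$ agrees with some element of $R$.

**3.1 Lemma:** *Suppose given a linear map $\psi_\sigma:E^{H_M}\to E$ for every irreducible cuspidal representation $(\sigma,E)$ of $M$. Assume that $A\psi_\sigma=\psi_{\sigma'}A$ for every isomorphism $A:\sigma\to\sigma'$, and that the maps $\chi\mapsto\psi_{\sigma\otimes\chi}\,e$ are polynomial. Then there is $a\in\mathbb C[M]$ such that $\sigma(a)e=\psi_\sigma e$ for all $\sigma$ and all $e\in E^{H_M}$.*

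*Proof:* Extend $\psi_\sigma$ to $E$ by first averaging over $H_M$. This preserves both hypotheses. Let $(\sigma_i,E_i)$, $1\le i\le t$, represent the inertial orbits with nonzero $H_M$-fixed vectors (1.2), and put $V=\bigoplus_iE_i$. Since $V^{H_M}$ is finite-dimensional and the $\sigma_i(m)$ are invertible, we can write

$$\psi_{\sigma_i\otimes\chi}=\sum_{m\in S}\chi(m)\,\sigma_i(m)\,T_{m,i},\qquad T_{m,i}\in\mathrm{End}(E_i),$$

where $S\subset M$ is a finite set whose elements are distinct modulo $M^1$. We claim that $T_m=\bigoplus_iT_{m,i}$ commutes with $\mathrm{End}_{M^1}(V)$.

The lattice $M/M^1$ acts on $\mathrm{Hom}_{M^1}(E_i,E_j)$ by $A\mapsto\sigma_j(m)A\,\sigma_i(m)^{-1}$. The image of $Z_M$ has finite index and acts by scalars. So a basis of the lattice acts by commuting operators, each having a power that is a nonzero scalar. These operators are simultaneously diagonalizable. Hence $\mathrm{Hom}_{M^1}(E_i,E_j)$ is spanned by eigenvectors, that is, by isomorphisms $A:\sigma_i\otimes\nu\to\sigma_j$ with $\nu\in X(M)$.

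Such an $A$ is also an isomorphism $\sigma_i\otimes\nu\chi\to\sigma_j\otimes\chi$ for every $\chi$. The relation $A\psi_{\sigma_i\otimes\nu\chi}=\psi_{\sigma_j\otimes\chi}A$ reads

$$\sum_{m\in S}\chi(m)\,\sigma_j(m)\,A\,T_{m,i}=\sum_{m\in S}\chi(m)\,\sigma_j(m)\,T_{m,j}\,A .$$

The functions $\chi\mapsto\chi(m)$, $m\in S$, are linearly independent. Therefore $AT_{m,i}=T_{m,j}A$, which proves the claim.

By Clifford's theorem each $E_i$ is semisimple under $Z_MM^1$, a normal subgroup of finite index. As $Z_M$ acts on $E_i$ by scalars, $V$ is a semisimple $\mathbb C[M^1]$-module. The density theorem gives $a_m\in\mathbb C[M^1]$ acting as $T_m$ on $V^{H_M}$. Put $a=\sum_{m\in S}m\,a_m$. On $E_i^{H_M}$ we obtain

$$(\sigma_i\otimes\chi)(a)=\sum_{m\in S}\chi(m)\,\sigma_i(m)\,\sigma_i(a_m)=\psi_{\sigma_i\otimes\chi}.$$

Every $\sigma$ with $E^{H_M}\neq0$ is isomorphic to some $\sigma_i\otimes\chi$, so the lemma follows. $\square$

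**3.2 Proposition:** *We have $\mathrm{PW}_H=\mathcal F_H+\mathcal N_P$.*

*Proof:* Let $\varphi\in\mathrm{PW}_H$. By 2.1 there are unique linear maps $\psi^j_\sigma:E^{H_M}\to E$, $1\le j\le n$, such that

$$(\varphi_{P,\sigma}v)(1)=\sum_j\psi^j_\sigma\big(v(k_j)\big)\qquad\text{for all }v\in(i_P^GE)^H .$$

They are compatible with isomorphisms because $\varphi$ is, and they are polynomial by 1). Lemma 3.1 gives elements $a_j=\sum_m c_{j,m}\,m$ of $\mathbb C[M]$ with $\sigma(a_j)=\psi_\sigma^j$ on $E^{H_M}$ for all $\sigma$. Define the finite sum

$$f=\mathrm{mes}(H)^{-1}\sum_{j,m}c_{j,m}\,\delta_P(m)^{-1/2}\,1_{mk_jH}.$$

For $v\in(i_P^GE)^H$ we have

$$(\widehat f_{P,\sigma}v)(1)=\int_Gf(g)\,v(g)\,dg=\sum_{j,m}c_{j,m}\,\sigma(m)\,v(k_j)=(\varphi_{P,\sigma}v)(1).$$

By right $H$-invariance, the first and last terms agree for every $v\in i_P^GE$. Thus $\varphi-\widehat f\in\mathcal N_P$. $\square$

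&nbsp;

**4.** *Proof of Theorem 0.1:* Suppose that $C=\mathrm{PW}_H/\mathcal F_H$ is nonzero. Since $r_GC=C$, there is a parabolic subgroup $P=MU$ minimal among those with $r_PC\ne0$. By transitivity, $r_PC$ is cuspidal. Being nonzero, it has an irreducible subquotient, and this subquotient is cuspidal by exactness.

By 3.2, the $P$-map $\mathcal N_P\to C$ is surjective. So $r_PC$ is a quotient of $r_P\mathcal N_P$, which contradicts (0.2). Hence $\mathrm{PW}_H=\mathcal F_H$ for every $H$. $\square$

## B. A Jacquet module with no cuspidal part

**1.** Fix $P=MU$ and a triple $(Q,\tau,x)$ as in A.2.2, with $L$ the Levi factor of $Q$. Put

$$N=\theta_{Q,\tau,x}(\mathcal N_P).$$

This is a $P$-submodule of $i_Q^GE_X$. Take the filtration $(I_k)$ of A.1.4 for $\rho=\tau_X$, and put $N_k=N\cap I_k$. In the next two sections we fix $k$ and write $w=w_k$.

&nbsp;

**2. Lemma:** *If $wLw^{-1}\ne M$, then $r_P(N_k/N_{k-1})$ has no cuspidal part.*

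*Proof:* By exactness and A.1.4, this representation embeds in

$$i_{M\cap wQw^{-1}}^{M}\big(w\,(r_{L\cap w^{-1}Pw}\,\tau_X)\big).$$

If $wLw^{-1}\not\subset M$, then $L\cap w^{-1}Pw$ is a proper parabolic subgroup of $L$. The displayed representation is then zero, because $\tau_X$ is cuspidal. If $wLw^{-1}\subsetneq M$, then $M\cap wQw^{-1}$ is a proper parabolic subgroup of $M$, and A.1.3 applies. $\square$

&nbsp;

**3.** Suppose now that $wLw^{-1}=M$. Write $P'=wQw^{-1}=MU'$ and $U_1=U\cap P'=U\cap U'$. Then $Qw^{-1}P=Qw^{-1}U$, and the orbit map $u\mapsto Qw^{-1}u$ is a homeomorphism from $U_1\backslash U$ onto the locally closed subset $Q\backslash Qw^{-1}P$ of $Q\backslash G$.

For $v\in I_k$, the function $\widetilde v(u)=v(w^{-1}u)$ on $U$ is locally constant and left $U_1$-invariant. It has compact support modulo $U_1$. Indeed, the support of $v$ is compact modulo $Q$ and contained in $G_k$, and $Qw^{-1}P=G_k\setminus G_{k-1}$ is closed in $G_k$. So

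$$\ell(v)=\int_{U_1\backslash U}\widetilde v(u)\,du$$

is a finite sum. It defines an element of $E_X$, that is, a polynomial map $X(L)\to E$.

**3.1 Lemma:** *For $v\in N_k$ we have $\ell(v)=0$.*

*Proof:* Choose $\varphi\in\mathcal N_P$ such that $v_\chi=\varphi_{Q,\tau\otimes\chi}\,x$ for all $\chi$, and put $\sigma_\chi=w(\tau\otimes\chi)$. By A.1.5, the operator $J_{P|P'}(\sigma_\chi)$ is regular and given by its integral for $\chi$ in a nonempty open subset of $X(L)$. For these $\chi$, properties 3) and 4) give

$$\begin{aligned}
\ell(v)(\chi)&=\int_{U_1\backslash U}v_\chi(w^{-1}u)\,du\\
&=\big(J_{P|P'}(\sigma_\chi)\,\lambda(w)\,\varphi_{Q,\tau\otimes\chi}\,x\big)(1)\\
&=\big(\varphi_{P,\sigma_\chi}\,J_{P|P'}(\sigma_\chi)\,\lambda(w)\,x\big)(1).
\end{aligned}$$

The last expression is zero because $\varphi\in\mathcal N_P$. A polynomial map that vanishes on a nonempty open subset of the torus $X(L)$ is zero. $\square$

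**3.2 Lemma:** *We have $r_P(N_k/N_{k-1})=0$.*

*Proof:* Let $v\in N_k$. The group $U$ is an increasing union of compact open subgroups, so one of them, $U_0$, is such that $\widetilde v$ vanishes outside $U_1U_0$. Let $v^0\in N_k$ be the average of $v$ over $U_0$. It has the same image as $v$ in $r_PN_k$, so it suffices to show that $v^0\in N_{k-1}$.

For $u\in U$, and with the Haar measure of mass one on $U_0$,

$$v^0(w^{-1}u)=\int_{U_0}\widetilde v(uu_0)\,du_0 .$$

If $u\notin U_1U_0$, the integrand is zero. If $u\in U_1U_0$, the integral is the mean of $\widetilde v$ over $U_1\backslash U_1U_0$. This mean is a multiple of $\ell(v)$, so it is zero by 3.1. Thus $v^0$ vanishes on $Qw^{-1}U=Qw^{-1}P$, and $v^0\in N\cap I_{k-1}=N_{k-1}$. $\square$

&nbsp;

**4.** *Proof of Proposition 0.2:* By exactness, $r_PN$ has a finite filtration with quotients $r_P(N_k/N_{k-1})$. By Lemmas 2 and 3.2, it has no cuspidal part. This holds for every triple $(Q,\tau,x)$.

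By Lemma A.2.2, the $P$-module $\mathcal N_P$ embeds in a finite direct sum of such modules $N$. Hence $r_P\mathcal N_P$ embeds in the direct sum of their Jacquet modules, and so has no cuspidal part. $\square$

&nbsp;
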